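\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\sy}{\mathsf s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Nonlocal attenuation on non-simple manifolds]{Inverse coefficient problem for the wave equation with nonlocal attenuation on non-simple manifolds}
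\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the determination of a time-dependent damping coefficient and potential in a wave equation with fractional attenuation, from boundary measurements made during an arbitrarily short time. Kian, Rezig and Uhlmann proved uniqueness on simple manifolds, for coefficients that agree at both early and late times. For smooth coefficients, we remove the simplicity of the manifold, the condition at late times and the condition on the boundary values. Uniqueness then holds up to the limit set by finite speed of propagation. Trapped geodesics are allowed if the medium is initially stationary and unattenuated. In convex Euclidean domains we need no support condition, and we also recover the attenuation and its order. The proof on manifolds inverts no ray transform. It rests on energy estimates near a light cone that touches the support of the unknown coefficients along a single ray.
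\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge2$ with nonempty boundary, and $\Delta$ is its Laplace--Beltrami operator. Fix $T>0$ and $\alpha\in(0,1)$. For $u$ vanishing at $t=0$, the Caputo derivative is $\p_t^\alpha u=\p_tI^{1-\alpha}u$, where
$$I^\gamma u(t)=\frac1{\Gamma(\gamma)}\int_0^t(t-s)^{\gamma-1}u(s)\,ds,\qquad I=I^1.$$
Given real coefficients $a,b,c\in C^\infty([0,T]\times M)$, we study the problem
\begin{equation}\label{eq1}
\left\{\begin{aligned}
&\p_t^2u-\Delta u+a\p_tu+b\p_t^\alpha u+cu=0&&\text{in }(0,T)\times M,\\
&u=f&&\text{on }(0,T)\times\p M,\\
&u(0,\cdot)=\p_tu(0,\cdot)=0&&\text{in }M.
\end{aligned}\right.
\end{equation}
The fractional term models the power-law absorption of waves in tissues and viscoelastic materials. Our subject is the following question, raised in \cite{KRU}.

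\medskip
\textbf{(IP)} Do boundary measurements made during $(T-\epsilon,T)$, with $\epsilon>0$ as small as we wish, determine $a$ and $c$?
\medskip

When $b=0$ and the measurements last for the whole interval $(0,T)$, the boundary control method recovers stationary coefficients in any geometry \cite{BK}. It extends to coefficients analytic in time \cite{Es}. It relies on the unique continuation theorem of \cite{Ta}, which fails for smooth time dependence \cite{AB}. For smooth coefficients, the known results impose global geometric conditions. These include simplicity \cite{KO}, injectivity of the geodesic ray transform \cite{FIKO}, and curvature bounds \cite{AFO}.

Another approach estimates the coefficients on wave fronts by weighted energy inequalities. It was introduced for time-dependent coefficients in Euclidean space in \cite{KRS1,KRS2}. It has recently given uniqueness for Lorentzian metrics one of which is close to the Minkowski metric \cite{ORS}. It has also given Lipschitz stability for compactly supported potentials on Lorentzian manifolds smoothly foliated by null cones \cite{FO}. This is the method closest to ours.

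For $b\ne0$, Kian, Rezig and Uhlmann \cite{KRU} solved \textbf{(IP)} on simple manifolds. They use the memory term to extend the data to $(0,T)$, and then invert the light ray transform. Much more can be recovered when the equation also contains a fractional Laplacian \cite{KU}, thanks to a spatial unique continuation property that \eqref{eq1} does not have.

Our purpose is to solve \textbf{(IP)} without simplicity, convexity, curvature bounds, a global null foliation, or any hypothesis on a ray transform.

The results are stated in Section~\ref{s2}. Section~\ref{s3} treats the boundary values of the coefficients and the transfer of the data. In Section~\ref{s4} we construct progressive waves and estimate them. The theorems are proved in Section~\ref{s5}, and the Appendix contains the lemma needed for trapped geodesics.

\section{Main results}\label{s2}

Let $\cO\subset\p M$ be open and nonempty, let $\nu$ be the outward unit normal, and let $\epsilon\in(0,T)$. We use the measurements of \cite{KRU}, restricted to $\cO$:
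$$\Lambda^{\cO}_{a,c,\epsilon}:C_0^\infty((0,T]\times\p M)\ni f\mapsto(\p_\nu u,\p_\nu\Delta u)|_{(T-\epsilon,T)\times\cO}.$$
For two pairs $(a_j,c_j)$, $j=1,2$, put $\cS=\supp(a_1-a_2)\cup\supp(c_1-c_2)$. We assume that
\begin{equation}\label{geo}
\cO=\p M,\quad\text{or else $\p M$ is strictly convex and }\cS\cap\big([0,T]\times(\p M\setminus\cO)\big)=\emptyset.
\end{equation}
The first alternative restricts neither $M$ nor the coefficients. We also assume that
\begin{equation}\label{bb}
b(T,x)\neq0,\qquad x\in\cO.
\end{equation}
Let $\ell(x)\in[0,+\infty]$ be the supremum of the lengths of the geodesics that start at $x$ and stay in $M$.

\begin{thm}\label{t1}
Assume \eqref{geo}, \eqref{bb} and
\begin{equation}\label{past}
\cS\subset\{(t,x):\ t>\ell(x)\}.
\end{equation}
If $\Lambda^\cO_{a_1,c_1,\epsilon}=\Lambda^\cO_{a_2,c_2,\epsilon}$ for some $\epsilon\in(0,T)$, then
\begin{equation}\label{concl}
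a_1=a_2\ \text{ and }\ c_1=c_2\quad\text{on }\{(t,x):\ t+\dist(x,\cO)<T\}.
\end{equation}
\end{thm}

The set in \eqref{concl} is optimal, since the coefficients on $\{t+\dist(x,\cO)>T\}$ do not affect the data.

For comparison, \cite[Theorem 2.1]{KRU} assumes that $M$ is simple, that $\cO=\p M$, and that $a_1-a_2$ has zero Cauchy data on the boundary. It also assumes that $\cS\subset\{W_g(x)<t<T-W_g(x)\}$, where $W_g(x)$ is the length of the longest geodesic through $x$. As $W_g\ge\ell\ge\dist(\cdot,\p M)$, Theorem~\ref{t1} contains that result for smooth coefficients. It allows conjugate points, any topology and a nonconvex boundary.

Condition \eqref{past} keeps trapped geodesics away from $\cS$. This restriction disappears for media that are initially stationary.

\begin{thm}\label{t2}
For every $(M,g)$ there is $T_0>0$ such that, for $T>T_0$, Theorem~\ref{t1} remains true with \eqref{past} replaced by the following condition: on $[0,T_0]\times M$ we have $b=0$, and $a_1=a_2$, $c_1=c_2$ do not depend on $t$.
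\end{thm}

The time at which the coefficients are known to agree need not be the initial one. Let
$$\mathcal D=\{(t,x):\ \dist(x,\p M)<t<T-\dist(x,\p M)\}.$$
This is the largest open set on which uniqueness is possible.

\begin{cor}\label{c1}
Let $\cO=\p M$ and assume \eqref{bb}. Suppose that $(a_1,c_1)=(a_2,c_2)$ on $[t_1,t_2]\times M$, where $[t_1,t_2]\subset[0,T]$ and $t_2-t_1>\sup_M\ell$. If $\Lambda^\cO_{a_1,c_1,\epsilon}=\Lambda^\cO_{a_2,c_2,\epsilon}$, then $(a_1,c_1)=(a_2,c_2)$ on $\mathcal D$.
\end{cor}

In convex Euclidean domains no prior agreement is needed, and the attenuation may be unknown.

\begin{thm}\label{t3}
Let $M\subset\R^n$ be convex and Euclidean, $\cO=\p M$ and $T>\operatorname{diam}M$. Let $(\alpha_j,a_j,b_j,c_j)$, $j=1,2$, give the same measurements on $(T-\epsilon,T)\times\p M$, and let $b_1$ satisfy \eqref{bb}. Then $\alpha_1=\alpha_2$, and $(a_1,b_1,c_1)=(a_2,b_2,c_2)$ on $\mathcal D$.
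\end{thm}

The proof of Theorems~\ref{t1} and~\ref{t2} has three ingredients. First, we choose a light cone that touches $\cS$ along one ray without cut points. Only a thin tube around that ray has to be free of caustics. Second, because of the memory term, the difference of two waves need not vanish far from the tube. We show that this far field is negligible when the tube is thin. Third, only one family of fronts is available, and we separate $a$ from $c$ by using amplitudes of degree $0$, $1$ and $2$ in the transversal variables.

\begin{rem}\label{r1}
Condition \eqref{bb} and the trace $\p_\nu\Delta u$ serve only to obtain $\p_\nu u$ on $(0,T)\times\cO$. If that is measured instead, Theorems~\ref{t1}, \ref{t2} and Corollary~\ref{c1} hold for every $b$ allowed by their other hypotheses, including $b=0$. We have not found them in the literature in that case either.
\end{rem}

\begin{rem}
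One would like the conclusion of Theorem~\ref{t3} on every manifold, and from $\p_\nu u|_{(T-\epsilon,T)\times\p M}$ alone. We prove neither statement. We also work with smooth coefficients, whereas $C^3$ suffices in \cite{KRU}.
\end{rem}

\section{Preliminary properties}\label{s3}

\subsection{Forward problem}\label{fwd}
By \cite[Lemmas 3.1 and 3.3]{KRU}, problem \eqref{eq1} and its adjoint are well posed in the energy space, also with a source term. Smooth data vanishing near the initial time give smooth solutions. The proof iterates Duhamel's formula. It applies as well on closed manifolds and to the operators \eqref{Pj} below. The memory term acts at fixed $x$ and forward in time, so the same iteration gives finite speed of propagation.

On a closed manifold, an adjoint source in $H^{10}_0(0,T;L^2)$ gives a solution in $H^9(0,T;H^2)$, by differentiation in $t$ and elliptic regularity. By transposition, a compactly supported source in $H^{-9}(0,T;H^{-2})$ gives a unique solution in $H^{-10}(0,T;L^2)$ that vanishes for small $t$, and this solution depends continuously on the source.

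\subsection{Boundary values and transfer of data}
Here $\cA_j=a_j\p_t+b_j\p_t^{\alpha_j}+c_j$, and $u_j$ is the corresponding solution of \eqref{eq1}. The next lemma adapts the classical boundary determination of \cite{KV}.

\begin{lem}\label{bd}
Assume that $\p_\nu u_1=\p_\nu u_2$ on $(t_1,T)\times\cO$ for all $f$. Assume also that $\alpha_1=\alpha_2$ or that $b_1$ satisfies \eqref{bb}. Then $\alpha_1=\alpha_2$, and $a_1-a_2$, $b_1-b_2$, $c_1-c_2$ vanish to infinite order on $[t_1,T]\times\cO$.
\end{lem}

\begin{proof}
Let $v$ solve the adjoint problem for $\cA_1$, with Dirichlet data supported in $(t_1,T)\times\cO$. Green's formula gives
\begin{equation}\label{ortho}
\int_0^T\!\!\int_Mv\,(\cA_1-\cA_2)u_2\,dV_g\,dt=0.
\end{equation}
Take boundary normal coordinates $(x',x_n)$ near a point of $\cO$. By Taylor expansion in $x_n$ and Borel's lemma, there is $\Phi=ix_1-|dx_1|x_n+O(x_n^2)$ with $\langle d\Phi,d\Phi\rangle=O(x_n^\infty)$. In the same way we solve
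$$(2\nabla\Phi\cdot\nabla+\Delta\Phi)w_k=(\p_t^2-\Delta+\cA_2)w_{k-1}+O(x_n^\infty),\qquad w_{-1}=0.$$
On the boundary we prescribe $w_0=\phi(t)\psi(x')$ with $\phi\in C_0^\infty(t_1,T)$, and $w_k=0$ for $k\geq1$. The $w_k$ are supported near the chosen point and vanish for $t\le t_1$. The energy estimate gives a solution $u_2=e^{\lambda\Phi}\sum_{k\le m}\lambda^{-k}w_k+O(\lambda^{-m})$, with the error in $C^1([0,T];L^2)$. We construct $v$ likewise, from $\overline\Phi$ and $\tilde\phi(t)\tilde\psi(x')$.

Let $\mathcal B_k=\p_{x_n}^k(\cA_1-\cA_2)|_{x_n=0}$, regarded as an operator on $(t_1,T)$. Suppose that $\mathcal B_l=0$ for $l<k$. Multiplying \eqref{ortho} by $\lambda^{k+1}$ and letting $\lambda\to\infty$, we get
$$\iint|dx_1|^{-k-1}\psi\tilde\psi\,\tilde\phi\,\mathcal B_k\phi=0.$$
So all the $\mathcal B_k$ vanish. Off the diagonal, $b_j\p_t^{\alpha_j}$ has kernel $b_j(t,x)(t-s)^{-1-\alpha_j}/\Gamma(-\alpha_j)$. Hence $\alpha_1=\alpha_2$ and $b_1-b_2$ is flat. The same then follows for $a_1-a_2$ and $c_1-c_2$.
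\end{proof}

The following argument is that of \cite[Lemma 5.1 and Theorem A.1]{KRU}. Their hypothesis on the boundary values is now supplied by Lemma~\ref{bd}.

\begin{lem}\label{transfer}
Let $b_1$ satisfy \eqref{bb}, and let the measurements agree on $(T-\epsilon,T)\times\cO$. Then $\p_\nu u_1=\p_\nu u_2$ on $(0,T)\times\cO$ for all $f$, and Lemma~\ref{bd} applies with $t_1=0$.
\end{lem}

\begin{proof}
Apply $\p_\nu$ to the equation for $u=u_1-u_2$, and use Lemma~\ref{bd} with $t_1=T-\epsilon$. We find $b_1\p_t^\alpha\p_\nu u=0$ on $(T-\epsilon,T)\times\cO$. Fix $x\in\cO$ and put $w=\p_\nu u(\cdot,x)$. Then $\int_0^{T-\epsilon}(t-s)^{-1-\alpha}w(s)\,ds=0$ for $t$ near $T$. By analyticity this holds for all $t>T-\epsilon$. The expansion at $t=\infty$ shows that all moments of $w$ vanish, so $w=0$.
\end{proof}

\subsection{Reduction}
After time reversal, the adjoint of the operator in \eqref{eq1} takes the form
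\begin{equation}\label{Pj}
P_j=\p_t^2-\Delta+\p_t\circ a_j+\cM+c_j,\qquad\cM=b'\circ\p_t^\alpha\circ b'',
\end{equation}
with $b'=1$. The operator in \eqref{eq1} itself has this form with $b''=1$, after $c_j$ is replaced by $c_j-\p_ta_j$. From now on $a=a_1-a_2$, $c=c_1-c_2$ and $\cS=\supp a\cup\supp c$. We shall deduce Theorems~\ref{t1}, \ref{t2} and Corollary~\ref{c1} from the following statement.

\begin{prop}\label{core}
Assume \eqref{geo}, and let $a,c$ vanish to infinite order on $[0,T]\times\p M$. Suppose that solutions of $P_1v_1=P_2v_2=0$ with zero initial data and common Dirichlet data vanishing outside $\cO$ have the same Neumann data on $(0,T)\times\p M$. Suppose also that one of the following holds:
\begin{enumerate}
\item[(i)] $\cS\subset\{t+\ell(x)<T\}$;
\item[(ii)] on $[T-T_0,T]\times M$ we have $b''=0$, and $a_1=a_2$, $c_1=c_2$ do not depend on $t$. Here $T_0$ is given by Lemma~\ref{stat}.
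\end{enumerate}
Then $a=c=0$ on $\{t>\dist(x,\cO)\}$.
\end{prop}

\section{Construction of progressive wave solutions}\label{s4}

In this section and in Section~\ref{pfcore} we assume the hypotheses of Proposition~\ref{core}, and we suppose that its conclusion is false.

\subsection{Choice of the wave front}
Embed $M$ in a closed connected Riemannian manifold $\widehat M$. Extend $a_2,c_2,b',b''$ by a linear extension operator acting in $x$, and extend $a,c$ by zero. If $\cO=\p M$, put $M'=\widehat M$. Otherwise obtain $M'$ by pushing $\p M$ outward by a $C^2$-small function that is positive exactly on $\cO$. Then $\p M'$ is empty or strictly convex, and $\cS$ lies over the interior of $M'$.

Let $F$ be a smooth source supported over $\operatorname{int}M'\setminus M$ and vanishing for small $t$. Let $P_jv_j=F$ in $M'$, with zero initial and Dirichlet data. Then
\begin{equation}\label{glue}
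z=v_1-v_2\text{ vanishes outside }M,\qquad P_1z=-\p_t(av_2)-cv_2\ \text{ on }(0,T)\times\widehat M.
\end{equation}
To see this, solve $P_1\tilde v=0$ in $M$ with the Dirichlet data of $v_2$. The function $\tilde v-v_2$ has zero Cauchy data, so by the equation it is flat on $\p M$. Its extension by zero, added to $v_2$, solves the problem that defines $v_1$.

Let $d'$ be the distance in $M'$. By assumption there is $y'\in\operatorname{int}M'\setminus M$ with
$$s'=\max_{(t,x)\in\cS}\big(t-d'(x,y')\big)>0.$$
Join $y'$ to the spatial projection of a maximum point by a minimizing geodesic $\gamma$. It stays in the interior of $M'$. As in Calabi's barrier argument, we move the vertex to $y=\gamma(\varsigma)\notin M$, with $\varsigma>0$ small. Put
$$r=d'(\cdot,y),\qquad s_0=s'+\varsigma,\qquad\rho=t-r-s_0,\qquad K=\cS\cap\{\rho=0\}.$$
The triangle inequality gives $\rho\le0$ on $\cS$, and $K\ne\emptyset$. If $(t,x)\in K$, then $d'(x,y')=\varsigma+d'(x,y)$. So $x$ lies on the continuation of $\gamma$, which minimizes from $y'$ up to $x$. Consequently $x$ is not a cut point of $y$.

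Let $r_-\le r_+$ be the extreme values of $r$ on $K$. Let $(r,\theta)$, $\theta\in\R^{n-1}$, be polar normal coordinates at $y$, with $\theta=0$ on $\gamma$. Then
$$K\subset K_0:=\{\rho=0,\ \theta=0,\ r_-\le r\le r_+\}.$$
Choose $0<r_0<r_-$, $r_+<r_1<r_2$ and $\theta_0,\sigma_0>0$ so that:
\begin{itemize}
\item $(r,\theta)$ is a chart on $\cT'=\{r_0/2\le r\le r_2,\ |\theta|\le2\theta_0\}\subset\operatorname{int}M'$, and $M\cap\{r\le2r_0\}=\emptyset$;
\item $2\sigma_0<r_2-r_1$, and $0<t<T$ on $\{|\rho|\le\sigma_0\}\times\cT'$.
\end{itemize}
Put $\cT=\{r_0\le r\le r_1,\ |\theta|\le\theta_0\}$. By compactness there are $\vartheta_\eta\to0$, as $\eta\to0$, such that
$$K_\eta:=\cS\cap\{\rho\ge-\eta\}\subset[-\eta,0]\times\cT_\eta,\qquad\cT_\eta=\{|\theta|\le\vartheta_\eta,\ r_--\vartheta_\eta\le r\le r_++\vartheta_\eta\}.$$

We use the variables $(\rho,x)$. The operators $\p_r,\nabla,\Delta$ are taken at fixed $\rho$, and $\nabla',\Delta'$ are their angular parts. We write $\p=\p_\rho$ and $d=(\p_\rho,\p_r,\p_\theta)$, and $I$ now denotes integration in $\rho$ from $-\sigma_0$. On functions that vanish for $\rho\le-\sigma_0$,
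\begin{equation}\label{null}
P_j=2\p(\p_r+B_j)-\Delta+c_j,\qquad B_j=\beta_j+\tfrac12I\cM,\qquad\beta_j=\tfrac12(\Delta r+a_j).
\end{equation}
We also put $\cL=2\p\p_r-\Delta$.

\subsection{Progressive waves}
Let $\Psi^0$ be the class of operators in $\rho\in[-\sigma_0,\sigma_0]$, depending on $x$, of the form
$$Af(\rho,x)=\sy(A)(\rho,x)f(\rho)+\int_{-\sigma_0}^\rho k_A(\rho,s,x)f(s)\,ds.$$
Here the \emph{symbol} $\sy(A)$ is smooth, the \emph{kernel} $k_A$ is smooth for $s<\rho$, and for all $i,j,\iota$,
$$|(\p_\rho+\p_s)^i\p_s^j\p_x^\iota k_A|\le C_{ij\iota}\tau^{-\alpha-j},\qquad\tau=\rho-s.$$
These operators act on functions that vanish near $-\sigma_0$.

The substitution $s'=s+\lambda\tau$ in $\int_s^\rho k_A(\rho,s')k_B(s',s)\,ds'$ shows that $\Psi^0$ is an algebra and that $\sy$ is multiplicative. It also shows that the bounds with $i+j+|\iota|\le m$ define a Banach algebra. The class is stable under $\p_x$ and under $[\p,\cdot]$. Hence $\Psi^{-m}:=\Psi^0I^m=I^m\Psi^0$.

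We have $I\cM=(b'-I\circ b'_\rho)I^{1-\alpha}b''$, so $B_j\in\Psi^0$ and $\sy(B_j)=\beta_j$. Solve the linear differential equation
$$(\p_r+B_j)W_j=0,\qquad W_j|_{r=r_0/2}=1$$
in each of these Banach algebras. We obtain $W_j,W_j^{-1}\in\Psi^0$. The symbol $A_j=\sy(W_j)$ is positive and satisfies $(\p_r+\beta_j)A_j=0$.

Two consequences of \eqref{null} will be used often. If $A\in\Psi^{-1}$, then
\begin{equation}\label{symb}
\lim_{\rho\downarrow s}(A\delta_s)(\rho)=\sy(A\p)(s),\qquad\sy(P_jA)=2(\p_r+\beta_j)\sy(A\p).
\end{equation}
Moreover, integrating $(\p_r+B_1)A=\frac12I(P_1A+\Delta A-c_1A)$ in $r$ gives
\begin{equation}\label{order}
A,\ P_1A\in\Psi^{-m}\ \text{ and }\ A|_{r=r_0}=0\quad\Longrightarrow\quad A\in\Psi^{-m-1}.
\end{equation}

\begin{lem}\label{waves}
Let $h=h(\theta)$ be a polynomial. On $[-\sigma_0,\sigma_0/2]\times\cT$ there are operators $V_j[h]\in W_jh+\Psi^{-1}$ with $P_jV_j[h]=0$ and with the following property. For $f\in C_0^\infty(-\sigma_0,\sigma_0)$, the functions $V_j[h]f$ are restrictions of solutions $v_j$ as in \eqref{glue}, and these solutions vanish for $\rho<\inf\supp f$.
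\end{lem}

\begin{proof}
Cut off $h$ inside $\{|\theta|<2\theta_0\}$, leaving it unchanged for $|\theta|\le\theta_0$. Put $V_j^{0}=W_jh$ and solve
$$(\p_r+B_j)V_j^{m+1}=\tfrac12I(\Delta-c_j)V_j^{m},\qquad V_j^{m+1}|_{r=r_0/2}=0.$$
Then $V_j^{m}\in\Psi^{-m}$, and $V_1^m=V_2^m$ for $r\le2r_0$. Sum the series asymptotically, cutting off the kernels near the diagonal in the same way for $j=1,2$. The sum $V_j^\infty$ is such that $P_jV_j^\infty$ has a smooth kernel that vanishes for $\rho<s$.

Let $\chi_0(r)$ vanish near $r_0/2$ and equal $1$ for $r\ge3r_0/4$. The source $F=[P_j,\chi_0]V_j^\infty f$, cut off between $\rho=3\sigma_0/4$ and $\rho=\sigma_0$, does not depend on $j$. Let $v_j$ be the corresponding solutions.

The set $\{\rho<3\sigma_0/4,\ t<s_0+r_2-\sigma_0\}$ contains its own causal past and contains $[-\sigma_0,\sigma_0/2]\times\cT$. On this set $\chi_0V_j^\infty f$ is supported in $\{r<r_2\}$, and $v_j-\chi_0V_j^\infty f$ solves the equation with source $-\chi_0P_jV_j^\infty f$. So this difference is given by a smooth kernel that vanishes for $\rho<s$.
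\end{proof}

We write $z[h,f]=v_1-v_2$. Let $\cZ_\eta$ be the closed subspace of those $z\in H^{-10}(0,T;L^2(\widehat M))$ such that
$$z=0\text{ outside }M,\qquad z=0\text{ for }\rho<-\eta,\qquad\supp P_1z\subset K_\eta.$$
By \eqref{glue} and Section~\ref{fwd}, $z[h,f]$ extends by continuity to $f=\delta_s$ and $f=\delta_s'$. It belongs to $\cZ_\eta$ if $s>-\eta$.

\subsection{Energy estimates}
Let $J=(-\sigma,\sigma)$, where $\sigma<\sigma_0/2$ is small. Constants $C$ will not depend on $\sigma$, $\eta$ or $s$.

Fix an open coordinate tube $\cT^\circ\Subset\operatorname{int}\cT$ that contains $\cT_\eta$ for small $\eta$. Fix $\chi\in C_0^\infty(\operatorname{int}\cT)$ equal to $1$ on $\cT^\circ$, and fix $p$ with $1<p<\min(2,1/\alpha)$. For functions on $\cT$ define
$$\norm w_{\cH_0}=\norm w_{L^2}+\norm{w_r}_{L^2},\qquad\norm w_{\cH_1}=\norm w_{H^1},\qquad\norm S_{\cF_i}=\Big\lVert\int_r^{r_1}S\,dr\Big\rVert_{\cH_i}.$$
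Thus $\cF_0=L^2$, $\cH_i\subset\cF_i$, and $\p_r:\cH_i\to\cF_i$ is bounded on functions vanishing at $r_1$. Multiplication by a $C^2$ function is bounded on $\cH_i$, and an integration by parts in $r$ shows the same for $\cF_i$. The far field is measured by
$$\norm w_\sharp=\norm{w(\sigma)}_{H^1(\cT)}+\norm w_{H^1(J\times(\cT\setminus\cT^\circ))}.$$

\begin{lem}\label{energy}
Let $i\in\{0,1\}$, $\gamma\in\{0,\alpha\}$ and $s\in(-\sigma/2,0]$. Let $w=Z\delta_s+w'$, with $Z\in H^1(\cT)$ and $w'\in L^p(J;H^1(\cT))$. Assume that $w'$ vanishes for $\rho<s$ and that, for every $\tau>0$, it is of class $H^2$ on $\{\rho>s+\tau\}$ and
$$\int_{s+\tau}^\sigma\norm{P_1w}_{\cF_i}\,d\rho\le B\tau^{-\gamma}.$$
Then
$$\norm{\chi w(s+\tau)}_{\cH_i}\le C\big(B\tau^{-\gamma}+\norm Z_{H^1}\tau^{-\alpha}+\norm w_\sharp\big).$$
If $Z=0$ and $\gamma=0$, then also $\norm w_{L^2(J;H^1)}\le C(B+\norm w_\sharp)$.
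\end{lem}

\begin{proof}
\textbf{Step 1.} Let $w\in H^2(J\times\cT)$ be real and vanish near $\p\cT$, and let $\cL w=S+F$. We use the measure $e^{2\kappa r}dV_g$, with $\kappa$ large and fixed. Multiplication by $w_r$, a multiplier of the type used in \cite{DR}, gives
$$-\frac d{d\rho}\norm{w_r}^2+\frac\kappa2\norm{\nabla w}^2\le2\kappa\norm{w_r}^2+\norm{S+F}\,\norm{w_r}.$$
Next put $G=-\frac12\int_r^{r_1}S\,dr$ and $\pi=w_\rho-G$, so that $2\pi_r-\Delta w=F$. Multiply by $\pi$. The boundary term at $r_1$ vanishes and the one at $r_0$ has the favourable sign, so
\begin{equation}\label{mult}
-\frac12\frac d{d\rho}\norm{\nabla w}^2+\kappa\norm\pi^2\le\norm{\nabla w}\norm{\nabla G}+\big(\norm F+2\kappa\norm{\nabla w}\big)\norm\pi.
\end{equation}
The Gronwall and Poincar\'e inequalities give, for $\rho_1\in J$ and $i=0,1$,
\begin{equation}\label{e1}
\norm{w(\rho_1)}_{\cH_i}+\norm w_{L^2(\rho_1,\sigma;H^1)}\le C\big(\norm{w(\sigma)}_{\cH_i}+\norm S_{L^1(\rho_1,\sigma;\cF_i)}+\sigma^{\frac{1-i}2}\norm F_{L^2}\big).
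\end{equation}

\textbf{Step 2.} Now let $P_1w=S+F$, with $w,S,F$ also vanishing near $\rho=-\sigma$. Put $\tilde w=W_1^{-1}w$. By \eqref{null},
$$W_1\cL\tilde w=S+F-2[\p,W_1]\tilde w_r+2\nabla W_1\cdot\nabla\tilde w+(\Delta W_1-c_1W_1)\tilde w.$$
The last three terms are bounded in $L^2$ by $C\norm{\tilde w}_{L^2(J;H^1)}$. Their contribution to \eqref{e1} is therefore at most $C\sigma^{1/2}\big(\norm{\tilde w}_{L^2(J;H^1)}+\norm{\tilde w}_{L^\infty(J;\cH_i)}\big)$.

The integral parts of $W_1^{\pm1}$ have norm $O(\sigma^{1-\alpha})$ on $L^\infty(J;\cH_i)$ and on $L^1(J;\cF_i)$. Put $\alpha'=\min(\frac12,1-\alpha)$ and $B'=\norm F_{L^2}+\norm{w(\sigma)}_{\cH_i}$. Taking the supremum over $\rho_1$ in \eqref{e1} and absorbing the small terms, we get
\begin{equation}\label{e2}
\norm w_{L^\infty(J;\cH_i)}+\norm w_{L^2(J;H^1)}\le C\big(\norm S_{L^1(J;\cF_i)}+B'\big).
\end{equation}
Inserting this back into \eqref{e1}, we get
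\begin{equation}\label{e3}
\norm{w(\rho_1)}_{\cH_i}\le C\big(\norm S_{L^1(\rho_1,\sigma;\cF_i)}+\sigma^{\alpha'}\norm S_{L^1(J;\cF_i)}+B'\big).
\end{equation}

\textbf{Step 3.} Let $w$ be as in the statement, and put $m(\tau)=\int_s^{s+\tau}\norm{\chi w'}_{\cH_i}\,d\rho$. Let $\phi(\rho)$ vanish for $\rho\le s+\tau/4$ and equal $1$ for $\rho\ge s+\tau/2$, with $|\phi'|\le C/\tau$. Then
$$P_1(\phi\chi w)=\phi\chi P_1w+\phi[P_1,\chi]w+2\phi'(\p_r+\beta_1)\chi w+[\cM,\phi]\chi w.$$
The second term is bounded in $L^2$ by $C\norm w_\sharp$. The third is supported in $\{\rho\le s+\tau/2\}$, and its norm in $L^1(J;\cF_i)$ is at most $Cm(\tau)/\tau$. The kernel of $[\p^\alpha,\phi]$ is
$$\frac{\phi(s')-\phi(\rho)}{\Gamma(-\alpha)}\,(\rho-s')^{-1-\alpha}.$$
It vanishes for $s'>s+\tau/2$ and has norm $O(\tau^{-\alpha})$ in $L^1(d\rho)$. So the fourth term is at most $C\tau^{-\alpha}(\norm Z_{H^1}+m(\tau))$ in $L^1(J;\cF_i)$. Now \eqref{e3} with $\rho_1=s+\tau$ yields
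$$m'(\tau)\le C\big(B\tau^{-\gamma}+\norm Z_{H^1}\tau^{-\alpha}+\norm w_\sharp\big)+\lambda\,m(\tau)/\tau,\qquad\lambda=C\sigma^{\alpha'}.$$
We have $m(\tau)=O(\tau^{1-1/p})$, and $2\lambda<1-1/p<1-\alpha$ for small $\sigma$. Integrating the inequality for $(\tau^{-\lambda}m)'$ from $0$ bounds $m(\tau)/\tau$ by a multiple of the bracket. This proves the first claim. For the second, apply \eqref{e2} to $\phi\chi w$ and let $\tau\to0$.
\end{proof}

\subsection{The far field}

\begin{lem}\label{reg}
Let $\Omega$ be open and relatively compact in $((0,T)\times\widehat M)\setminus K_0$. For small $\eta$, restriction maps $\cZ_\eta$ continuously into $H^2(\Omega)$.
\end{lem}

\begin{proof}
Consider a null geodesic through a point $q\notin K_0$ over $M$, followed as long as it stays over $M$. It cannot meet $K$ both before and after $q$. Otherwise its projection would be a minimizing continuation of $\gamma$ between the two points, and $q$ would lie in $K_0$.

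If the geodesic does not meet $K$ before $q$, follow it backward. It leaves $M$ or reaches $\{t<s_0/2\}$. If it does meet $K$ before $q$, follow it forward. In case (i) it leaves $M$ before time $T$. In case (ii) it leaves $M$ or reaches the time $T-T_0/2$; if $q$ is later than this time, we go backward to it instead.

So every null bicharacteristic over $q$ is joined, avoiding $K$, to a covector at which all $z\in\cZ_\eta$ are microlocally smooth. In case (ii) this uses Lemma~\ref{stat}. By compactness, the same holds with $K_\eta$ in place of $K$, for small $\eta$ and for all $q$ in a neighbourhood $\Omega'$ of $\overline\Omega$. For $q$ not over $M$ there is nothing to prove.

The operator $\p_t^\alpha$ is a Fourier multiplier in $t$. Near a characteristic covector the time frequency is nonzero, so it acts there as a pseudodifferential operator of order $\alpha$. Thus if $z\in H^m$ microlocally along one of the segments above, then $(P_1-\cM)z\in H^{m-\alpha}$ along it. The propagation theorem for operators with real principal symbol \cite[Theorem 26.1.4]{Ho} then gives $z\in H^{m+1-\alpha}$ along it. By iteration, $z$ is microlocally smooth at all characteristic covectors over $\Omega'$.

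Suppose now that $z\in H^m_{\rm loc}(\Omega')$. The values of $z$ away from a given point contribute to $\cM z$, near that point, a smooth function of $t$ with values in $L^2$. Hence $\cM z\in H^{\min(m-\alpha,0)}_{\rm loc}(\Omega')$. Elliptic regularity at the noncharacteristic covectors gives $z\in H_{\rm loc}^{2+\min(m-\alpha,0)}(\Omega')$. By iteration, $z\in H^2_{\rm loc}(\Omega')$. Continuity follows from the closed graph theorem.
\end{proof}

\begin{lem}\label{small}
Fix $\sigma$. There is $\omega(\eta)$, tending to $0$ with $\eta$, with the following property. Let $z\in\cZ_\eta$ and $z=z'+z''$ on $J\times\cT$, where $z''$ is supported in $\{\rho\ge-\eta,\ x\in\cT_\eta\}$. Then
$$\norm z_\sharp\le\omega(\eta)\big(\norm{z'}_{L^p(J;H^1)}+\norm{I^2z''}_{L^2(J\times\cT)}\big).$$
\end{lem}

\begin{proof}
Otherwise there are $\eta_k\to0$ and $z_k\in\cZ_{\eta_k}$ with $\norm{z_k}_\sharp=1$ and with the bracket bounded. The sources $P_1z_k$ are supported in $K_{\eta_k}$, and by \eqref{null} they are bounded in $H^{-4}(J;H^{-2})$. By Section~\ref{fwd}, $z_k$ is bounded in $H^{-10}(0,T;L^2)$. Pass to a weak limit $z$.

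Lemma~\ref{reg} and the compactness of Sobolev embeddings and traces give $z\in H^2_{\rm loc}$ off $K_0$ and $\norm z_\sharp=1$. Moreover $z=0$ for $\rho<0$, and $\supp P_1z\subset K$. Since $\cT_{\eta_k}$ shrinks to a null set, $z_k''$ tends weakly to $0$. Hence $z\in L^p(J;H^1)$.

Lemma~\ref{energy}, with $s=0$, $Z=0$, $B=0$ and $i=1$, now gives $\chi z\in L^\infty(J;H^1)$. By \eqref{null}, near $K_0$ we have $P_1z=\p G_1+G_2$, with $G_1\in L^\infty(J;L^2)$ and $G_2\in L^\infty(J;H^{-1})$.

Let $U$ be a test function. Multiplying $U$ by a cutoff in $\rho$ that shrinks to $\rho=0$ does not change $\langle P_1z,U\rangle$. In the limit we get $|\langle P_1z,U\rangle|\le C\norm{U(0,\cdot)}_{L^2}$. A cutoff in $\theta$ that shrinks to $\theta=0$ then gives $\langle P_1z,U\rangle=0$, because $n\ge2$. So $P_1z=0$ and $z=0$, a contradiction.
\end{proof}

\section{Proof of the main results}\label{s5}

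\subsection{Proof of Proposition \ref{core}}\label{pfcore}
We show that $a=c=0$ on $(-\eta,0)\times\cT$ for small $\eta$. As they also vanish for $\rho>0$, this contradicts $K\neq\emptyset$.

\medskip
\textbf{Step 1: three families of waves.} For $1\le i\le n-1$ put
$$U_j=V_j[1],\qquad U_j^i=V_j[\theta^i]-\theta^iU_j,\qquad\widetilde U_j=V_j[(\theta^1)^2]-2\theta^1V_j[\theta^1]+(\theta^1)^2U_j.$$
Then $\sy(U_j)=A_j$ and $U_j^i,\widetilde U_j\in\Psi^{-1}$. With $D_i=2\nabla\theta^i\cdot\nabla+\Delta\theta^i=-[P_j,\theta^i]$, we have
$$P_jU_j=0,\qquad P_jU_j^i=D_iU_j,\qquad P_j\widetilde U_j=2D_1U_j^1+2|\nabla\theta^1|^2U_j.$$
By \eqref{symb}, the function $\widetilde A=\sy(\widetilde U_2\p)$ satisfies
\begin{equation}\label{quad}
\p_r(\widetilde A/A_2)=|\nabla\theta^1|^2>0.
\end{equation}

Let $\mu=A_1/A_2$, so that $2\mu_r=-a\mu$. Then $(\p_r+\beta_1)\circ\mu=\mu(\p_r+\beta_2)$, and therefore
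$$R:=P_1\circ\mu-\mu P_2=R_0+[\cM,\mu],\qquad R_0=E\p_r-2\nabla'\mu\cdot\nabla'+e,$$
where
$$E=2(\mu_\rho-\mu_r),\qquad e=c\mu-\Delta\mu+2\beta_2\mu_\rho.$$
For any smooth function $q$, the operator $[\cM,q]$ belongs to $\Psi^0$ and has symbol $0$.

The differences $Y=U_1-\mu U_2$, $Y^i=U_1^i-\mu U_2^i$ and $\widetilde Y=\widetilde U_1-\mu\widetilde U_2$ vanish near $r=r_0$. They satisfy
\begin{align}
P_1Y&=-RU_2,\label{Y0}\\
P_1Y^i&=D_iY+2(\nabla\theta^i\cdot\nabla\mu)U_2-RU_2^i,\label{Y1}\\
P_1\widetilde Y&=2D_1Y^1+2|\nabla\theta^1|^2Y+4(\nabla\theta^1\cdot\nabla\mu)U_2^1-R\widetilde U_2.\label{Y2}
\end{align}
By \eqref{order}, $Y,Y^i\in\Psi^{-1}$ and $\widetilde Y\in\Psi^{-2}$. Define
$$Z_0=\sy(Y\p),\qquad Z^i=\sy(Y^i\p)/A_1,\qquad Z=(Z^1,\dots,Z^{n-1}),\qquad e_0=R_0A_2.$$
Taking symbols in \eqref{Y0} and \eqref{Y1} gives
\begin{equation}\label{transp}
2(\p_r+\beta_1)Z_0=-e_0,\qquad\p_{\theta^k}\mu=\sum_i\mu g_{ki}Z^i_r.
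\end{equation}

Finally put $X^i=Y^i\p-Z^iU_1$. We have $(\nabla\theta^i\cdot\nabla\mu)U_2=Z_r^i(U_1-Y)$ and
$$[P_1,Z^i]=2Z^i_r\p+(\cL Z^i)+2Z^i_\rho(\p_r+\beta_1)-2\nabla Z^i\cdot\nabla+[\cM,Z^i].$$
So the terms of order one cancel in $P_1X^i$, and
\begin{equation}\label{X}
\begin{aligned}
P_1X^i={}&D_iY\p-RU_2^i\p-2Z_r^i\big(Y\p+[\p,U_1]\big)\\
&-\big((\cL Z^i)+2Z^i_\rho(\p_r+\beta_1)-2\nabla Z^i\cdot\nabla+[\cM,Z^i]\big)U_1.
\end{aligned}
\end{equation}
Hence $X^i\in\Psi^{-1}$ by \eqref{order}. None of these operators and functions depends on $\sigma$ or $\eta$.

\medskip
\textbf{Step 2: supports.} Take $\eta<\sigma/2$ so small that Lemma~\ref{reg} applies to a neighbourhood of the sets that enter $\norm\cdot_\sharp$. From now on $\rho,s>-\eta$. We claim that
\begin{equation}\label{supp}
\mu-1,\ Z_0,\ Z\ \text{ vanish outside }(-\eta,0]\times\cT_\eta.
\end{equation}
These functions vanish near $r=r_0$. They also vanish near $r=r_1$. Indeed, there the functions $z[h,\delta_s]$ are of class $H^2$, so they have neither a Dirac mass nor a jump at $\rho=s$. Outside $(-\eta,0]\times\cT_\eta$, the function $\mu$ is constant in $r$, which proves the claim for $\mu$. Then $R_0=0$ there, and \eqref{transp} proves the claim for $Z_0$ and $Z$.

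For $\rho\in(-\eta,0]$ put
$$\fn(\rho)=\norm{d\mu(\rho)}_{\cF_1}+\norm{Z_0(\rho)}_{H^1}+\norm{\cL Z(\rho)}_{L^2}+\norm{dZ(\rho)}_{L^2},$$
and put $\fn=0$ elsewhere. Let $N=\norm\fn_{L^2(\R)}$. Our aim is to show that $N=0$. By \eqref{transp}, the coefficients of $R_0$ are bounded in $\cF_1$ by $C\fn(\rho)$.

Let $\fn^*$ be the uncentred Hardy--Littlewood maximal function of $\fn$, and let $\fm=(\fn^*)^*$. Then $\fn\le\fn^*\le\fm$ and $\norm\fm_{L^2}\le CN$. Moreover,
\begin{equation}\label{max}
\int_0^{2\sigma}\tau^{-\alpha}\fn^*(s+\tau)\,d\tau\le C\sigma^{1-\alpha}\fm(s),\qquad\int_{\tau_1}^\infty\tau^{-1-\alpha}\fn^*(s+\tau)\,d\tau\le C\tau_1^{-\alpha}\fm(s).
\end{equation}

\medskip
\textbf{Step 3: kernel bounds.} Let $A\in\Psi^0$ be fixed. If $\norm{q(\rho)}_{\cF_i}\le C\fn(\rho)$, then the kernel $k$ of $qA$ clearly satisfies
\begin{equation}\label{ker}
\norm{\p_s^jk(\rho,s)}_{\cF_i}\le C\tau^{-\alpha-j}\big(\fn^*(\rho)+\fn^*(s)\big),\qquad j=0,1.
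\end{equation}
If instead $\norm{q_\rho(\rho)}_{\cF_i}\le C\fn(\rho)$, then \eqref{ker} holds for $[\p^\alpha,q]A$, and hence for $[\cM,q]A$. Indeed, up to the factor $1/\Gamma(-\alpha)$, the kernel is
$$\frac{q(s)-q(\rho)}{\tau^{1+\alpha}}\,\sy(A)(s)+\int_s^\rho\frac{q(s')-q(\rho)}{(\rho-s')^{1+\alpha}}\,k_A(s',s)\,ds',$$
and $\norm{q(s')-q(\rho)}_{\cF_i}\le C(\rho-s')\fn^*(\rho)$. This settles $j=0$, and also the first term for $j=1$.

In the integral, put $s'=s+\lambda\tau$ before differentiating in $s$. A derivative that does not fall on $q(s')$ costs a factor $C/\tau$. The remaining term is at most
$$\frac C\tau\int_s^\rho\frac{\fn(s')\,ds'}{(\rho-s')^\alpha(s'-s)^\alpha}\le C\tau^{-2\alpha}\big(\fn^*(\rho)+\fn^*(s)\big).$$
In particular, \eqref{ker} holds for $RA$ with $i=1$.

\medskip
\textbf{Step 4: estimates on each front.} Fix $s\in(-\eta,0)$. With $h$ running over $1,\theta^1,\dots,\theta^{n-1},(\theta^1)^2$, put
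$$\cE(s)=\norm{z[1,\delta_s]}_\sharp+\sum_h\norm{z[h,\delta_s']}_\sharp,\qquad\fb(s)=\sigma^{1-\alpha}\fm(s)+\cE(s).$$
These are finite by Lemma~\ref{reg}. By \eqref{supp}, the $\sharp$-norms of $Y\delta_s$, $Y\delta_s'$, $X^i\delta_s$ and $\widetilde Y\delta_s'$ are at most $C\cE(s)$. We apply Lemma~\ref{energy} to these four distributions in turn, using \eqref{max} and \eqref{ker}.

(a) For $Y\delta_s$ we use \eqref{Y0}, with $\cH_1$, $\gamma=0$ and $B=C\sigma^{1-\alpha}\fm(s)$. Letting $\rho\downarrow s$ as in \eqref{symb}, we get
\begin{equation}\label{fa}
\norm{Z_0(s)}_{H^1}+\norm{Y\delta_s}_{L^2(J;H^1)}\le C\fb(s).
\end{equation}

(b) We have $Y\delta_s'=Z_0\delta_s+k_{Y\p}(\cdot,s)$. For $\rho>s$ its source is the $s$-derivative of the kernel of $RU_2$. So we may use $\cH_1$, $\gamma=\alpha$ and $B=C\fm(s)$. This gives $\norm{\chi k_{Y\p}(s+\tau,s)}_{H^1}\le C(\fm(s)\tau^{-\alpha}+\cE(s))$, whence
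\begin{equation}\label{fb}
\norm{k_{Y\p}(\cdot,s)}_{L^1(J;H^1)}\le C\fb(s),\qquad\norm{k_{Y\p}(\cdot,s)}_{L^p(J;H^1)}\le C(\fm(s)+\cE(s)).
\end{equation}

(c) For $\rho>s$, the source of $X^i\delta_s$ is at most $C\fb(s)$ in $L^1(s,\sigma;L^2)$. For the first term of \eqref{X} this follows from \eqref{fb}, and for the others from Step 3. Using $\cH_0$, $\gamma=0$ and \eqref{symb}, we get
\begin{equation}\label{fc}
\norm{\sy(P_1X^i)(s)}_{L^2(\cT^\circ)}+\norm{X^i\delta_s}_{L^2(J;H^1)}\le C\fb(s).
\end{equation}

(d) Compose \eqref{Y2} with $\p$ on the right, and substitute $Y^1\p=X^1+Z^1U_1$. By \eqref{fb}, \eqref{fc} and Step 3, the source of $\widetilde Y\delta_s'$ is again at most $C\fb(s)$ in $L^1(s,\sigma;L^2)$. Therefore
\begin{equation}\label{fd}
\norm{\sy(P_1\widetilde Y\p)(s)}_{L^2(\cT^\circ)}+\norm{\widetilde Y\delta_s'}_{L^2(J;H^1)}\le C\fb(s).
\end{equation}

We can now bound $\cE(s)$. On $J\times\cT$, each $z[h,f]$ in its definition equals $(\mu-1)V_2[h]f$ plus a combination of $Yf$, $Y^if$, $\widetilde Yf$ with polynomial coefficients in $\theta$. For $h=1$ only $Yf$ occurs. Collect in $z''$ the terms $(\mu-1)V_2[h]f$, $Z_0\delta_s$ and $Z^iU_1\delta_s$, and let $z'$ be the rest.

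By \eqref{fa}--\eqref{fd}, $\norm{z'}_{L^p(J;H^1)}\le C(\fm(s)+\cE(s))$. The part $z''$ is supported over $\cT_\eta$. Note that
$$(\mu-1)V\delta_s'=\p\big((\mu-1)V\delta_s\big)-\mu_\rho V\delta_s-(\mu-1)[\p,V]\delta_s.$$
So $z''$ is a sum of $L^2(\cT)$-valued measures of mass at most $C\fm(s)$ and of first $\rho$-derivatives of such measures. Hence $\norm{I^2z''}_{L^2}\le C\fm(s)$.

Lemma~\ref{small} gives $\cE(s)\le C\omega(\eta)(\fm(s)+\cE(s))$. For small $\eta$ we conclude that
\begin{equation}\label{kap}
\norm\fb_{L^2(-\eta,0)}\le C\varkappa N,\qquad\varkappa=\sigma^{1-\alpha}+\omega(\eta).
\end{equation}

\medskip
\textbf{Step 5: conclusion.} In this step $\norm\cdot$ is the norm of $L^2((-\eta,0)\times\cT)$, and $Q=\varkappa N+\norm{d\mu}$. From \eqref{fa}, \eqref{kap} and \eqref{transp},
\begin{equation}\label{z0}
\norm{Z_0}+\norm{\nabla Z_0}+\norm{e_0}\le C\varkappa N.
\end{equation}
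For any smooth $q$ we have
\begin{equation}\label{R0}
R_0q=(q/A_2)e_0+A_2(E\p_r-2\nabla'\mu\cdot\nabla')(q/A_2).
\end{equation}
Taking symbols in \eqref{X} therefore gives
$$\sy(P_1X^i)=-A_1\cL Z^i+O\big(|dZ|+|Z_0|+|\nabla Z_0|+|e_0|+|d\mu|\big).$$
By \eqref{fc}, $|\cL Z|\le C|dZ|+F$ with $\norm F\le CQ$. Apply \eqref{mult} with $G=0$ and $\kappa$ large, backward from $\rho=0$. We obtain
\begin{equation}\label{zz}
\sup_\rho\norm{Z(\rho)}_{H^1}+\norm{dZ}+\norm{\cL Z}\le CQ,\qquad\norm Z+\norm{\nabla Z}+\norm{\nabla'\mu}\le C\eta^{1/2}Q.
\end{equation}
The second bound follows from the first and from \eqref{transp}.

Next, \eqref{Y2}, \eqref{R0} and \eqref{quad} give
$$\sy(P_1\widetilde Y\p)=-A_2|\nabla\theta^1|^2E+O\big(|Z|+|\nabla Z|+|Z_0|+|e_0|\big).$$
By \eqref{fd}, \eqref{z0} and \eqref{zz},
\begin{equation}\label{EE}
\norm E\le C(\varkappa N+\eta^{1/2}Q).
\end{equation}

It remains to estimate $E'=2\mu_\rho-\mu_r$. We have $(2\p-\p_r)Z_r=\cL Z+\Delta'Z+(\Delta r)Z_r$. Applying $2\p-\p_r$ to the second identity in \eqref{transp}, we find
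$$\p_{\theta^k}E'=F_k+\sum_l\p_{\theta^l}F_{kl},\qquad F_k=O(|\cL Z|+|\nabla Z|),\quad F_{kl}=O(|\nabla Z|).$$
The function $E'$ is supported in $\{|\theta|\le\vartheta_\eta\}$. Take the Fourier transform in $\theta$. For a small dimensional constant $c_0$, the Cauchy--Schwarz inequality shows that the frequencies $|\xi|\le c_0/\vartheta_\eta$ carry at most half of $\norm{E'}^2$. On the remaining frequencies we divide by $|\xi|$, and obtain
\begin{equation}\label{EEp}
\norm{E'}\le C\sum_{k,l}\big(\vartheta_\eta\norm{F_k}+\norm{F_{kl}}\big)\le C(\vartheta_\eta+\eta^{1/2})Q.
\end{equation}
The functions $E$, $E'$ and $\nabla'\mu$ determine $d\mu$ linearly. So \eqref{zz}--\eqref{EEp} give $\norm{d\mu}\le C\varkappa N$ for small $\eta$, that is, $Q\le C\varkappa N$.

Finally, let $H=\int_r^{r_1}(\mu-1)\,dr$. By \eqref{transp},
$$\p_{\theta^k}H=-\sum_i\Big(\mu g_{ki}Z^i+\int_r^{r_1}\p_r(\mu g_{ki})Z^i\,dr\Big).$$
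Hence, for each $\rho$,
$$\norm{d\mu}_{\cF_1}=\norm{dH}_{H^1}\le C\big(\norm{d\mu}_{L^2}+\norm{dZ}_{L^2}\big).$$
With \eqref{z0} and \eqref{zz}, this gives $N\le C\varkappa N$.

Choose first $\sigma$ and then $\eta$ so that $C\varkappa<1$. Then $N=0$. Thus $\mu=1$ and $a=-2\mu_r/\mu=0$ on $(-\eta,0)\times\cT$. On the same set $cA_2=e_0=0$. This is the desired contradiction.\qed

\subsection{Proof of Theorems \ref{t1}, \ref{t2} and Corollary \ref{c1}}
By Lemma~\ref{transfer}, $\p_\nu u_1=\p_\nu u_2$ on $(0,T)\times\cO$ for all $f$. By that lemma and \eqref{geo}, the differences of the coefficients are flat on $[0,T]\times\p M$. By Green's formula, adjoint solutions with common Dirichlet data vanishing outside $\cO$ have the same Neumann data on all of $\p M$.

Now reverse time. Condition \eqref{past} becomes (i) of Proposition~\ref{core}, and the hypothesis of Theorem~\ref{t2} becomes (ii). The conclusion of the proposition is \eqref{concl}. Condition \eqref{bb} and the second trace were used only through Lemma~\ref{transfer}, which justifies Remark~\ref{r1}.

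For Corollary~\ref{c1}, first take $f$ supported in $\{t>t_1\}$ and repeat the argument on $(t_1,T)$. This gives equality on $\mathcal D\cap\{t\ge t_1\}$. Then apply Proposition~\ref{core} on $(0,t_2)$ to the operators of \eqref{eq1} themselves, without time reversal. This gives equality on $\mathcal D\cap\{t\le t_2\}$.\qed

\subsection{Proof of Theorem \ref{t3}}
By Lemma~\ref{transfer}, $\alpha_1=\alpha_2=\alpha$, and \eqref{ortho} holds for all Dirichlet data. The differences $a,b,c$ of the coefficients extend smoothly by zero outside $M$. Call a light ray \emph{admissible} if it meets $\R\times M$ only at times in $(0,T)$.

\medskip
\textbf{Step 1.} We show that a smooth function $q$, supported over $M$, vanishes on $\mathcal D$ if its integrals over admissible rays vanish. This is a support theorem of the kind studied in \cite{St}, and here a moment argument suffices.

Fix a unit vector $\omega$ and write $x=(x',y)$ with $y=x\cdot\omega$. Consider the open set of those $s$ for which $0<s+y<T$ on $M$. For such $s$, all $x'$ and small $\vartheta$,
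$$\int q\big(s+y\sqrt{1+\vartheta^2},\,x'+\vartheta ye_1,\,y\big)\,dy=0.$$
Put $m_k(s,x')=\int y^kq(s+y,x',y)\,dy$. Differentiating $k$ times at $\vartheta=0$ shows that $\p_{x_1}^km_k$ is a combination of derivatives of $m_0,\dots,m_{k-1}$. As $m_k$ has compact support in $x'$, induction gives $m_k=0$ for all $k$. So $q=0$ on the hyperplane $t=s+y$.

For $x\in M$ put $h(\omega)=\max_{\tilde x\in M}(\tilde x-x)\cdot\omega$. We have shown that $q(t,x)=0$ for $t\in(h(-\omega),T-h(\omega))$. These intervals are nonempty because $T>\operatorname{diam}M$, and they depend continuously on $\omega$. By convexity, $\min h=\dist(x,\p M)$. So their union is $(\dist(x,\p M),T-\dist(x,\p M))$, as required.

\medskip
\textbf{Step 2.} We use geometric optics as in \cite[Section 4]{KRU}. Let $\phi\in C_0^\infty(\R^n)$ be such that the rays $t\mapsto(t,x_0+t\omega)$, $x_0\in\supp\phi$, are admissible. Extend the $a_j$ to $\R^n$, and put $\Theta_j=\frac12\int_0^ta_j(s,x-(t-s)\omega)\,ds$. Take
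$$u_2=e^{i\lambda(t-x\cdot\omega)}\phi(x-t\omega)e^{-\Theta_2}+R_\lambda,\qquad v=e^{-i\lambda(t-x\cdot\omega)}\phi(x-t\omega)e^{\Theta_1}+R^*_\lambda.$$
For any smooth $w$ vanishing near $t=0$, the Fourier transform in $t$ shows that
$$\lambda^{-\alpha}e^{-i\lambda t}\p_t^\alpha(e^{i\lambda t}w)\to i^\alpha w\quad\text{in }L^2.$$
The principal parts solve the equations up to errors $O(\lambda^\alpha)$ in $L^2$, whose time primitives are $O(\lambda^{\alpha-1})$. The energy estimates \cite[Lemmas 3.1, 3.3 and Proposition 3.2]{KRU} then give $R_\lambda,R^*_\lambda=O(\lambda^{\alpha-1})$ and $\p_tR_\lambda=O(\lambda^\alpha)$ in $L^2$. By interpolation, $\p_t^\alpha R_\lambda=O(\lambda^{2\alpha-1})$.

Divide \eqref{ortho} by $\lambda$ and let $\lambda\to\infty$. We find that $\exp(\frac12\int a)=1$ along every admissible ray. So $a=0$ on $\mathcal D$, by Step 1.

By finite speed of propagation, only $\overline{\mathcal D}$ contributes to \eqref{ortho}. The term containing $a$ therefore disappears, and $\Theta_1=\Theta_2$ along admissible rays. Dividing \eqref{ortho} by $\lambda^\alpha$ shows that the integrals of $b$ over admissible rays vanish, so $b=0$ on $\mathcal D$. The limit of \eqref{ortho} itself then gives the same for $c$.\qed

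\appendix
\section{Regularity in a stationary layer}

We use the Gaussian transform argument of Robbiano \cite{Ro}.

\begin{lem}\label{stat}
There is $T_0$, depending only on $M$ and $(\widehat M,g)$, such that under condition {\rm(ii)} of Proposition~\ref{core} every $z\in\cZ_\eta$ is a smooth function of $t$, with values in $L^2(\widehat M)$, near $t_*=T-T_0/2$. In particular, $z$ is microlocally smooth at the characteristic covectors there.
\end{lem}

\begin{proof}
Let $\mathcal Q=-\p_y^2-\Delta-ia_1\p_y+c_1$, with the stationary coefficients $a_1,c_1$. We recall the elliptic interpolation inequality of \cite{LR}. There is $\vartheta\in(0,1)$, independent of the lower order terms, such that every $u$ on $(-2,2)\times\widehat M$ that vanishes for $x\notin M$ satisfies
\begin{equation}\label{interp}
\norm u_{L^2((-1,1)\times\widehat M)}\le C\big(\norm u_{L^2}+\norm{\mathcal Qu}_{L^2}\big)^{1-\vartheta}\norm{\mathcal Qu}_{L^2}^\vartheta.
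\end{equation}
Choose $L>2$ with $(1-\vartheta)(L+2)^2<(L-1)^2$, and put $T_0=2L+10$.

For $T-T_0<t<T$ we have $(\p_t^2-\Delta+a_1\p_t+c_1)z=-b'G$, where $G=\p_t^\alpha(b''z)$. In the application to Theorem~\ref{t2}, which is the only place where (ii) is used, $b'=1$; we take this as part of (ii). Since $b''z$ is supported in $\{t\le T-T_0\}$, the function $G$ extends holomorphically to $\operatorname{Re}t>T-T_0$, with values in $L^2$.

Take $\psi\in C_0^\infty(T-T_0,T)$ equal to $1$ for $|t-t_*|\le L+4$. For $|t'-t_*|\le1$ and $|y\mp L|<2$ put
$$z_\lambda(y,x)=\int e^{-\lambda(t'+iy-t)^2/2}\psi(t)z(t,x)\,dt.$$
Then $\norm{z_\lambda}_{L^2}\le C\lambda^Ce^{\lambda(L+2)^2/2}$, and $z_\lambda=0$ for $x\notin M$.

The function $\mathcal Qz_\lambda$ is the same transform of $-\psi G$, plus terms supported where $|t-t'|\ge L+3$. Those terms are exponentially small. In the integral of $\psi G$, replace $[t'-L-3,t'+L+3]$ by the broken line through $t'+iy$. On this line the Gaussian factor has modulus at most $1$. Hence $\norm{\mathcal Qz_\lambda}_{L^2}\le C$.

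By \eqref{interp}, translated in $y$, and by the choice of $L$, the function $e^{-\lambda y^2/2}z_\lambda$ is exponentially small in $L^2(\{|y\mp L|<1\}\times\widehat M)$, uniformly in $t'$. Up to a phase, this function is the Fourier--Bros--Iagolnitzer transform of $\psi z$ in time, at the point $t'$ and the frequencies $\mp\lambda L$ and nearby. Its rapid decay for both signs gives the claim.
\end{proof}

\end{document}
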